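# A short convexity proof of the Futaki–Sano theorem on multiplier ideal subvarieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Futaki and Sano proved that on a toric Fano manifold the sign of the Futaki invariant restricts the position of Nadel's multiplier ideal subvariety. Their proof uses Nadel's volume concentration theorem, and through it the Harnack inequality along the continuity path. We give a proof that uses only the standard toric coordinates, integration by parts on $\mathbb R^n$, and elementary convexity.

## 1. The theorem

Let $X$ be a toric Fano manifold of dimension $n$. Its reflexive polytope $\Delta\subset\mathbb R^n$ contains $0$ in its interior. Write $|\Delta|$ for its volume and $b$ for its barycenter.

Let $\omega\in c_1(X)$ be any Kähler form invariant under the compact torus, with moment map $\mu:X\to\Delta$. Define $h$ by
$$\operatorname{Ric}\omega-\omega=\tfrac{\sqrt{-1}}{2\pi}\partial\bar\partial h,\qquad \int_Xe^h\omega^n=\int_X\omega^n .$$
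Each $\xi\in\mathbb R^n$ induces a holomorphic vector field $v_\xi$, whose Futaki invariant is $F(v_\xi)=\int_X v_\xi(h)\,\omega^n$.

Suppose that $X$ has no Kähler–Einstein metric. We recall what the *Kähler–Einstein multiplier ideal subvariety* $V$ is ([N1]; see [FS1, §1] and [FS2, §2]). It is attached to a sequence of torus-invariant Kähler potentials $\varphi_i$ solving
$$\big(\omega+\tfrac{\sqrt{-1}}{2\pi}\partial\bar\partial\varphi_i\big)^n=e^{h-t_i\varphi_i}\omega^n,\qquad 0<t_i<1,\quad t_i\to\tau\in(0,1], \tag{1}$$
such that the functions $\psi_i=\varphi_i-\sup\varphi_i$ satisfy
$$\int_Xe^{-\gamma\psi_i}\omega^n\to\infty\qquad\text{for all }\gamma\in\big(\tfrac n{n+1},1\big). \tag{2}$$
A point lies outside $V$ if and only if it has a neighborhood $W$ such that $\int_We^{-\gamma\psi_i}\omega^n$ is bounded in $i$ for some $\gamma\in(\frac n{n+1},1)$.

**Theorem.** *If $F(v_\xi)>0$, then $\tau<1$ and*
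$$\max_{p\in V}\,\langle\mu(p),\xi\rangle\ \ge\ -\frac{\tau}{1-\tau}\langle b,\xi\rangle\ >\ 0 .$$
*In particular, $\mu(V)\not\subset D^{\le0}(\xi):=\{y\in\Delta:\langle y,\xi\rangle\le0\}$.*

The last assertion is the main theorem of Futaki and Sano [FS1, Theorem 1.2]. They take $\omega$ invariant under a maximal compact group of automorphisms containing the compact torus, which is a special case of our setting.

### Previous work

The proof in [FS1], to my knowledge the simplest one known, follows Nadel [N2]. It expresses $F(v_\xi)$ as an integral against the evolving volume forms. It then quotes [N2, Proposition 4.1], which says that the evolving volume of each compact subset of $X\setminus V$ tends to zero.

That proposition carries the analytic difficulty. It rests on the Harnack inequality $-\inf\varphi_t\le n\sup\varphi_t+C$ (see [Ti]; the deduction is written out for solitons in [FS1, Lemma 5.1]). The Harnack inequality in turn needs:

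- the inequalities between Aubin's functionals $I$ and $J$;
- the monotonicity of $I-J$ along the continuity path, which comes from an eigenvalue estimate;
- a uniform Green function or Sobolev estimate under a lower Ricci bound.

Later work gives finer information with further analysis. Tosatti [To] obtains locally uniform decay of the volume forms off a possibly larger subvariety, by Moser iteration. Li [L1] computes $\tau$ for toric manifolds using the estimate of Wang and Zhu [WZ], which is proved with John's ellipsoid and a Monge–Ampère comparison argument. For a particular reference metric, Li [L2] also describes the limit of the solutions, using both that estimate and a Harnack inequality.

### What is new

The contribution is the proof. The numerical bound in the Theorem can also be extracted from the argument of [FS1].

The Lemma in §3, proved by one integration by parts, replaces volume concentration and all the estimates behind it. It lets us exhibit unit balls, in logarithmic coordinates, on which $\langle\mu,\xi\rangle$ is uniformly positive and Nadel's integrals diverge. We do not use the Wang–Zhu estimate, the independence of $F$ from the metric, or any property of $V$ beyond the description above.

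Several ingredients are known, and we reprove them. Formula (4) is due to Mabuchi [M]. Identity (5) and the use of the minimum point $m_i$ come from [WZ] and [L1]. Inequality (10) is the classical Minkowski–Radon inequality. Integrating a tangent plane inequality against a log-concave density is a familiar device in convex geometry; compare [Fr] and [CK, §2].

## 2. Logarithmic coordinates

Throughout, $c$ and $C$ denote positive constants independent of $i$.

On the open orbit write $z_j=e^{x_j/2+\sqrt{-1}\theta_j}$. Invariant functions are functions of $x\in\mathbb R^n$, and $v_\xi$ acts on them as $\partial_\xi$, up to a positive normalizing factor. Define $u$ and $u_i$ by
$$e^h\omega^n=c\,e^{-u}\,dx\,d\theta,\qquad u(0)=0,\qquad u_i=u+\varphi_i-\varphi_i(0).$$
These are potentials for $\omega$ and for the Kähler form in (1). Put $H(x)=\max_{y\in\Delta}\langle y,x\rangle$, so that $H(x)\ge c|x|$.

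We use the standard description of invariant Kähler metrics (see [D] or [L2, §2]). We have $\mu=\nabla u$, and for each $f\in\{u,u_i\}$:

- $f$ is smooth and convex, and $f-H$ is bounded, with a bound depending on $f$;
- $\nabla f$ is a diffeomorphism from $\mathbb R^n$ onto the interior of $\Delta$;
- the volume form of the metric is a fixed multiple of $\det D^2f\,dx\,d\theta$.

In particular $f$ is $L$-Lipschitz with $L=\max_\Delta|y|$, and $f\le H$ because $f(0)=0$. Hence
$$0\le\sup\varphi_i-\varphi_i(0)=\sup(u_i-u)\le\sup(H-u)\le C.$$
So, up to factors bounded above and below independently of $i$,
$$e^{-\gamma\psi_i}\omega^n\asymp e^{-\gamma u_i-(1-\gamma)u}\,dx\,d\theta. \tag{3}$$

In all the integrations by parts below the integrands decay exponentially, so there are no boundary terms.

The function $\rho=\det D^2u=c\,e^{-h-u}$ satisfies $\int\partial_\xi\rho\,dx=0$. Therefore
$$F(v_\xi)=c\int(\partial_\xi h)\,\rho\,dx=-c\int(\partial_\xi u)\,\rho\,dx=-c\,|\Delta|\,\langle b,\xi\rangle. \tag{4}$$
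From now on assume $F(v_\xi)>0$, that is, $\langle b,\xi\rangle<0$.

Put $w_i=t_iu_i+(1-t_i)u$. Equation (1) says that
$$\nu_i:=|\Delta|^{-1}\det D^2u_i\,dx=Z_i^{-1}e^{-w_i}dx,\qquad Z_i=\int e^{-w_i}dx .$$
The map $\nabla u_i$ sends $\nu_i$ to the uniform probability measure on $\Delta$. Thus $\int\nabla w_i\,d\nu_i=0$ becomes
$$t_ib+(1-t_i)q_i=0,\qquad\text{where } q_i:=\int\nabla u\,d\nu_i\in\Delta. \tag{5}$$
Since $b\ne0$ and $\Delta$ is bounded, we get $\tau<1$ and
$$q_i\to q:=-\frac{\tau}{1-\tau}\,b,\qquad \langle q,\xi\rangle>0 .$$

## 3. The key lemma

Let $m_i$ be the minimum point of the proper convex function $w_i$. The lemma says that, up to bounded errors, $q_i$ is a subgradient of $u$ at $m_i$, and *every* interior point of $\Delta$ is a subgradient of $u_i$ at $m_i$.

**Lemma.** *For all $i$, all $x\in\mathbb R^n$ and all $y\in\operatorname{int}\Delta$,*
$$u(x)\ge u(m_i)+\langle q_i,x-m_i\rangle-C, \tag{6}$$
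$$u_i(x)\ge u_i(m_i)+\langle y,x-m_i\rangle-C_y, \tag{7}$$
*where $C$ and $C_y$ do not depend on $i$ or $x$.*

*Proof.* Fix $i$. For a smooth convex function $f$ and $z\in\mathbb R^n$, put
$$E_f(z)=f(m_i)-f(z)+\langle\nabla f(z),z-m_i\rangle\ \ge 0 .$$
The fact that $f$ lies above its tangent plane at $z$ can be written as
$$f(x)\ge f(m_i)+\langle\nabla f(z),x-m_i\rangle-E_f(z). \tag{8}$$
Since $E_f$ is linear in $f$ and $m_i$ minimizes $w_i$,
$$t_i\int E_{u_i}\,d\nu_i+(1-t_i)\int E_u\,d\nu_i=\int E_{w_i}\,d\nu_i\le\int\langle\nabla w_i(z),z-m_i\rangle\,d\nu_i(z)=n. \tag{9}$$
The last equality is $\int\operatorname{div}\big((z-m_i)e^{-w_i}\big)\,dz=0$. Both terms on the left are nonnegative, so each is at most $n$.

For (6), take $f=u$ in (8) and average over $z$ with respect to $\nu_i$. The error term is at most $n/(1-t_i)$.

For (7), fix a ball $B\subset\operatorname{int}\Delta$ centered at $y$. Take $f=u_i$ in (8) and average with respect to $\nu_i$ over $(\nabla u_i)^{-1}(B)$. This set has mass $|B|/|\Delta|$, and the average of $\nabla u_i$ over it is $y$. The error term is at most $n|\Delta|/(t_i|B|)$.

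Both errors are bounded in $i$ because $0<\tau<1$. ∎

## 4. Proof of the Theorem

**Step 1. The sequence $(m_i)$ is unbounded.** Taking $y=0$ in (7) gives $u_i\ge-L|m_i|-C$. If $(m_i)$ were bounded, (3) would give
$$\int_Xe^{-\gamma\psi_i}\omega^n\le C\int e^{-(1-\gamma)u}dx<\infty$$
for all $i$, contrary to (2).

Pass to a subsequence along which $r_i=|m_i|\to\infty$ and $m_i/r_i$ tends to a unit vector $\eta$. The set $V$ remains the one attached to the original sequence.

**Step 2. The density in (3) blows up at $m_i$.** Let $a<0<A$ be the minimum and maximum of $\langle\cdot,\eta\rangle$ on $\Delta$. Since $u-H$ is bounded, $u(m_i)/r_i\to A$.

Put $x=0$ in (6) and (7), divide by $r_i$, and let $i\to\infty$. Taking the infimum over $y$ in the second inequality, we obtain
$$A\le\langle q,\eta\rangle,\qquad \limsup_i\frac{u_i(m_i)}{r_i}\le a .$$
As $b$ is a negative multiple of $q$, the first inequality gives $\langle b,\eta\rangle<0$.

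Next, the affine function $\ell(y)=(A-\langle y,\eta\rangle)/(A-a)$ maps $\Delta$ onto $[0,1]$ and vanishes at some $y_0\in\Delta$. For $0\le s\le1$, the set $\{y\in\Delta:\ell(y)\le s\}$ contains $y_0+s(\Delta-y_0)$, so it has volume at least $s^n|\Delta|$. The mean value $\ell(b)$ of $\ell$ is therefore at most $\int_0^1(1-s^n)\,ds=\frac n{n+1}$. Equivalently,
$$\frac{na+A}{n+1}\le\langle b,\eta\rangle. \tag{10}$$

Hence, for every $\gamma\in(\frac n{n+1},1)$,
$$\limsup_i\frac{\gamma u_i(m_i)+(1-\gamma)u(m_i)}{r_i}\le\gamma a+(1-\gamma)A\le\frac{na+A}{n+1}\le\langle b,\eta\rangle<0 .$$
In particular,
$$\gamma u_i(m_i)+(1-\gamma)u(m_i)\to-\infty. \tag{11}$$

**Step 3. Move a fixed distance in the direction $\xi$.** Fix $\kappa<\langle q,\xi\rangle$. It suffices to show that $V$ meets the compact set
$$K=\{p\in X:\langle\mu(p),\xi\rangle\ge\kappa\}.$$
For $R>0$, let $B_i\subset\mathbb R^n$ be the unit ball centered at $m_i+R\xi$. For $x\in B_i$, convexity, the Lipschitz bound and (6) give, in turn,
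$$R\langle\nabla u(x),\xi\rangle\ge u(x)-u(x-R\xi)\ge u(m_i+R\xi)-u(m_i)-2L\ge R\langle q_i,\xi\rangle-C-2L .$$
Here $C$ is the constant in (6), which does not depend on $R$. Fix $R$ so large that $(C+2L)/R<\langle q,\xi\rangle-\kappa$. Then $B_i\times(S^1)^n\subset K$ for all large $i$.

By (3), the Lipschitz bound and (11), for every $\gamma\in(\frac n{n+1},1)$ we have
$$\int_Ke^{-\gamma\psi_i}\omega^n\ge c\int_{B_i}e^{-\gamma u_i-(1-\gamma)u}dx\ge c'\,e^{-\gamma u_i(m_i)-(1-\gamma)u(m_i)}\longrightarrow\infty, \tag{12}$$
where $c'>0$ does not depend on $i$.

Suppose that $K\cap V=\emptyset$. Then $K$ is covered by finitely many open sets $W_j$ for which $\int_{W_j}e^{-\gamma_j\psi_i}\omega^n$ is bounded in $i$, with $\gamma_j\in(\frac n{n+1},1)$. Since $\psi_i\le0$, the left side of (12) is then bounded for $\gamma=\min_j\gamma_j$. This is a contradiction, so $K$ meets $V$.

Finally, $V$ is closed, so letting $\kappa$ increase to $\langle q,\xi\rangle$ proves the Theorem. ∎

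## 5. A remark on condition (2)

Condition (2) is part of the data defining $V$, here as in [FS1]. On a general Fano manifold it is deduced, by the Harnack inequality, from the fact that the continuity equation has no solution at $t=\tau$. Our proof does not rely on the Harnack inequality even in this indirect way. We used (2) only in Step 1, to exclude a uniform bound $u_i\ge-C$. The following standard argument (compare [D], [DGSW]) excludes that bound directly from non-solvability at $\tau$.

Suppose $u_i\ge-C$. Then $c|x|-C\le w_i\le H$, so $\nu_i\le Ce^{-c|x|}dx$. The Legendre transforms $u_i^*$ satisfy $\min u_i^*=-u_i(0)=0$ and
$$\int_\Delta|\nabla u_i^*|^{n+1}dy=|\Delta|\int|x|^{n+1}d\nu_i\le C .$$
Morrey's inequality gives $u_i^*\le C$ on $\Delta$, so $H-C\le u_i\le H$. Thus the $\varphi_i$ have uniformly bounded oscillation. Integrating (1) shows that each $\varphi_i$ vanishes somewhere, so the $\varphi_i$ are uniformly bounded. By the higher-order estimates on which the continuity method is based [Y], a uniformly bounded sequence of solutions of (1) has a subsequence converging smoothly to a solution at $t=\tau$. This is a contradiction.
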